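# Exact Wick rotation of the type IIB matrix model with gauge-fixed Lorentz symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentzian type IIB matrix model is expected to differ from its Euclidean version once a mass term with coefficient $\gamma>0$ is added, or once its Lorentz symmetry is gauge-fixed. We examine both expectations analytically at arbitrary finite matrix size $N$. For $\gamma\le0$, the gauge-fixed model is proportional to the Euclidean one, and the coefficient contains a signed number of Gribov copies. In ten dimensions this number is zero for every $N\ge3$, so that the partition function vanishes, with or without fermions. For $N=2$ it is one, and the models are equivalent. For large positive $\gamma$ and every $N\ge4$, we prove that the bosonic models are inequivalent as distributions in the mass matrix, because of saddle points with real time. We also find that a nondegenerate, purely spatial saddle point can contribute only if it extends in an odd number of directions.

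## 1. Introduction

A non-perturbative formulation of superstring theory should determine the dimension and the signature of space–time. The type IIB matrix model [1] is a candidate for such a formulation, in which space–time is read off from ten Hermitian matrices. Its Lorentzian version is an oscillatory integral, and the answer depends on how this integral is defined.

An expanding space was first seen in the simulations of Ref. [2], and the complex Langevin method was later applied to the sign problem [3]. In Ref. [4], Hatakeyama et al. showed that a contour rotation makes the bosonic Lorentzian model equivalent to the Euclidean one. They added a Lorentz-invariant mass term, noted that the rotation is obstructed for $\gamma>0$, and found numerical evidence for real time at $N=32$. See Ref. [5] for recent simulations with fermions.

In Ref. [6], it was pointed out that convergence factors which break the non-compact Lorentz symmetry leave artifacts, and the model was redefined by fixing this symmetry with the Faddeev–Popov procedure. In Ref. [7], the gauge-fixed bosonic model was simulated for $N=2$ in five dimensions. It was reported to be inequivalent to the Euclidean model for both signs of $\gamma$, and the same was expected at large $N$. The gauge-fixed model is now used in large-scale simulations [8], and the equivalence is attributed to the use of a Lorentz-breaking regulator [9].

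In this work, we study the gauge-fixed model analytically for general $N$ and obtain three results.

1. For $\gamma\le0$, we extend the equivalence of Ref. [4] to an exact formula for the gauge-fixed model. The formula shows that the ten-dimensional partition function vanishes for $N\ge3$. It also excludes the inequivalence reported in Ref. [7] at $\gamma<0$.
2. For $\gamma>0$, we derive a selection rule on the dimension of space, valid to all orders in $1/\gamma$.
3. For large $\gamma>0$, we prove an inequivalence for all $N\ge4$.

The contour rotation is that of Refs. [3,4]. Counting Gribov copies with signs goes back to Ref. [10], their cancellation is Neuberger's $0/0$ problem [11], and the relation to the Euler characteristic is well known [12]. The new point is that the gauge condition of Ref. [6] has no copies in Lorentzian signature, but acquires them under the rotation.

## 2. The type IIB matrix model

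### 2.1 Definition

We work in $D=d+1$ dimensions with $\eta=\mathrm{diag}(-1,1,\dots,1)$, and set
$$
n=N^2-1,\qquad m=\min(n,D).
$$
The traceless Hermitian matrices are $A_\mu=A_\mu^a\tau_a$, with $\mathrm{Tr}\,\tau_a\tau_b=\delta_{ab}$. We often regard $A_\mu$ as a vector in $\mathbb R^n$. We use the two Gram matrices
$$
T_{\mu\nu}=\mathrm{Tr}\,A_\mu A_\nu,\qquad G^{ab}=\eta^{\mu\nu}A^a_\mu A^b_\nu ,
$$
and $\mathrm{tr}$ denotes their ordinary traces. With $F_{\mu\nu}=i[A_\mu,A_\nu]$, the bosonic action is
$$
S_{\rm b}=V-U=\frac N4\,\mathrm{tr}(G\Delta_G),\qquad U=\frac N2\mathrm{Tr}(F_{0i})^2,\quad V=\frac N4\mathrm{Tr}(F_{ij})^2, \tag{1}
$$
where $\Delta_G=G^{ab}[\tau_a,[\tau_b,\,\cdot\,]]$ is a real symmetric $n\times n$ matrix. The bilinear form $\mathrm{tr}(G\Delta_{G'})$ is symmetric in $G$ and $G'$. The fermions contribute a Pfaffian, which is a homogeneous polynomial invariant under the connected Lorentz group. We treat it as an insertion.

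### 2.2 Lorentz-invariant mass term

We add
$$
S_{\rm m}=-\frac N2\,\mathrm{tr}(\Gamma G),\qquad S=S_{\rm b}+S_{\rm m},
$$
where $\Gamma$ is a real symmetric $n\times n$ matrix. The mass term of Ref. [4] is $\Gamma=\gamma\mathbf 1$. A general $\Gamma$ is also Lorentz invariant and serves as a source for $G$.

The rotation of Ref. [4] leads to the Euclidean model
$$
Z_{\rm E}[P]=\int dA\,P_{\rm E}\,e^{-S_{\rm E}},\qquad S_{\rm E}=U+V+\frac N2e^{3\pi i/4}\,\mathrm{tr}(\Gamma\tilde G), \tag{2}
$$
where $\tilde G^{ab}=\sum_\mu A^a_\mu A^b_\mu$ and $P_{\rm E}(A)=P(e^{-3\pi i/8}A_0,e^{\pi i/8}A_i)$. If the polynomial $P$ is Lorentz invariant, it is invariant under the complexified group, and hence $P_{\rm E}$ is SO($D$) invariant.

The integral (2) converges when $\Gamma$ is negative definite. At $\Gamma=0$, Ref. [13] proves absolute convergence for all $N$ in the two cases we need: $P=1$ with $D\ge5$, and the Pfaffian with $D=10$.

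### 2.3 Gauge fixing of the Lorentz symmetry

The model of Ref. [6] is
$$
Z_\varepsilon[P]=\int d\nu\,\det\Omega\;P\;e^{\,iS-\frac N2\varepsilon\,\mathrm{tr}\,T},\qquad
d\nu=dA\prod_{i=1}^d\delta(T_{0i}),\qquad \Omega_{ij}=T_{00}\delta_{ij}+T_{ij}, \tag{3}
$$
with $\varepsilon\to+0$. The phases $e^{\pm i\varepsilon}$ in the mass term of Ref. [4] correspond to replacing $(\gamma,\varepsilon)$ by $(\gamma\cos\varepsilon,\gamma\sin\varepsilon)$.

As in Refs. [6,7], the gauge slice $T_{0i}=0$ is taken at $A_0\ne0$. Writing $A_0=\rho\,\omega$ with $|\omega|=1$, we have
$$
d\nu=\rho^{\,n-D}\,d\rho\,d\omega\,dA_\perp , \tag{4}
$$
where $A_\perp$ denotes the $A_i$ restricted to be orthogonal to $\omega$. On the slice, $T_{ij}$ has rank at most $m-1$. Therefore $\det(\rho^2\delta_{ij}+cT_{ij})$ is divisible by $\rho^{2(D-m)}$ for any $c$. The total power of $\rho$ is $|n-D|$, and there is no divergence at $\rho=0$.

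Let $\mu_{\rm L}$ be the image of $d\nu\det\Omega$ under $A\mapsto G$, and $\mu_{\rm E}$ the image of $dA$ under $A\mapsto\tilde G$. On the slice, $-A_0A_0^{\mathsf T}$ and $\sum_iA_iA_i^{\mathsf T}$ are the negative and positive parts of $G$, so that $\mathrm{tr}\,T=\mathrm{tr}\,|G|$. Both measures are locally finite and homogeneous of degree $nD/2$, and hence tempered. Thus
$$
\mathcal Z_{\rm L}(\Gamma)=\lim_{\varepsilon\to+0}Z_\varepsilon[1]=\int d\mu_{\rm L}\,e^{iS},\qquad
\mathcal Z_{\rm E}(\Gamma)=\int d\mu_{\rm E}\,e^{iS} \tag{5}
$$
exist as tempered distributions in $\Gamma$, being Fourier transforms of tempered measures. The second one is the Euclidean model used in Ref. [7]. For negative definite $\Gamma$, the rotation $A_\mu\to e^{\pi i/8}A_\mu$ turns it into $e^{\pi inD/8}Z_{\rm E}[1]$, and it turns $P(G)$ into $P_{\rm E}$.

## 3. Counting of the Gribov copies

Let $|S^d|$ be the volume of the unit sphere, and define
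$$
\chi_m=\sum_{k=1}^m(-1)^{k-1}=\begin{cases}1&m\text{ odd},\\0&m\text{ even}.\end{cases}
$$
For signs $\xi_a=\pm1$, put $T^\xi_{\mu\nu}=\sum_a\xi_aA^a_\mu A^a_\nu$. We assume either that all $\xi_a=1$ or that $n\ge D$. For almost every $A$, the matrix $T^\xi$ then has $m$ simple nonzero eigenvalues $\lambda_1>\dots>\lambda_m$.

**Lemma 1.** *For an SO($D$)-invariant function $f(A)$ and a function $h$ of one variable,*
$$
\int dA\prod_i\delta(T^\xi_{0i})\,\det(T^\xi_{00}\delta_{ij}-T^\xi_{ij})\,h(T^\xi_{00})f
=\frac2{|S^d|}\int dA\,f\sum_{k=1}^m(-1)^{k-1}h(\lambda_k), \tag{6}
$$
*provided that each term on the right converges absolutely. If the determinant is replaced by its absolute value, the same formula holds without the signs.*

*Proof.* By invariance, the 0-axis on the left may be replaced by any unit vector $u$, and we average over $u\in S^d$. At fixed $A$, the arguments of the delta functions form the gradient of $\frac12u^{\mathsf T}T^\xi u$ on the sphere. It vanishes at the eigenvectors $\pm u_k$. The condition $A_0\ne0$ excludes the zero eigenvalues.

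At $\pm u_k$, the determinant is the product of $\lambda_k-\lambda$ over the other $d$ eigenvalues $\lambda$. Its absolute value is the Jacobian of the delta functions. Its sign is $(-1)^{k-1}$, since exactly $k-1$ eigenvalues exceed $\lambda_k$. ∎

### 3.1 Application to the gauge-fixed measure

Here we assume $n\ge D$. The measures $\mu_{\rm L}$ and $\mu_{\rm E}$ make sense for any such integers with $d\ge0$, without reference to SU($N$). We first compare their Fourier transforms $\hat\mu(K)=\int d\mu\,e^{i\,\mathrm{tr}KG}$. Transforms of this type are classical in the theory of quadratic forms [14], but we give a direct derivation.

**Lemma 2.** *On the open set of matrices $K$ with $p$ positive and $q=n-p$ negative eigenvalues,*
$$
\hat\mu_{\rm L}(K)=\frac{2\chi_D}{|S^d|}\,(-i)^{d+p-q}\,\hat\mu_{\rm E}(K). \tag{7}
$$

*Proof.* Insert $e^{-\varepsilon\,\mathrm{tr}T}$ and diagonalize $K$ by O($n$). Write its eigenvalues as $k_a$, and put $\varepsilon\pm ik_a=r_ae^{\pm i\theta_a}$ with $|\theta_a|<\pi/2$.

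For $z_a>0$, the substitution $A_0^a\to z_a^{-1/2}A^a_0$, $A^a_i\to z_a^{1/2}A^a_i$ preserves $T_{0i}$ and multiplies $d\nu$ by $\prod_az_a^{(d-1)/2}$. The resulting expression is holomorphic for $|\arg z_a-\theta_a|<\pi/2$ and constant for positive $z_a$. We may therefore evaluate it at $z_a=e^{i\theta_a}$, which gives
$$
e^{\frac i2(d-1)\sum_a\theta_a}\int d\nu\,\det\Big[\sum_a\big(e^{-i\theta_a}(A_0^a)^2\delta_{ij}+e^{i\theta_a}A^a_iA^a_j\big)\Big]\,e^{-\sum_{a,\mu}r_a(A^a_\mu)^2}.
$$

As $\varepsilon\to0$, we have $e^{i\theta_a}\to i\xi_a$ with $\xi_a=\mathrm{sgn}\,k_a$, locally uniformly in $K$. The determinant becomes $(-i)^d\det(T^\xi_{00}\delta_{ij}-T^\xi_{ij})$. The reflection $A_0^a\to\xi_aA^a_0$ changes $\delta(T_{0i})$ into $\delta(T^\xi_{0i})$, and Lemma 1 yields
$$
\hat\mu_{\rm L}(K)=\frac{2\chi_D}{|S^d|}(-i)^d\,e^{\frac{\pi i}4(d-1)(p-q)}\prod_a\Big(\frac\pi{|k_a|}\Big)^{D/2}.
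$$
The Fresnel integral gives $\hat\mu_{\rm E}(K)=e^{\frac{\pi i}4(d+1)(p-q)}\prod_a(\pi/|k_a|)^{D/2}$, and (7) follows. ∎

Next we split off $r\le d$ spatial directions. Where the upper left $r\times r$ block $G_1$ is positive definite, we write
$$
G=\begin{pmatrix}G_1&G_1B^{\mathsf T}\\BG_1&BG_1B^{\mathsf T}+G'\end{pmatrix}. \tag{8}
$$

**Lemma 3.** *On this set, both $\mu=\mu_{\rm L}$ and $\mu=\mu_{\rm E}$ factorize as*
$$
d\mu(G)=c\,(\det G_1)^{(n+D-2r-1)/2}\,dG_1\,dB\,d\mu'(G'), \tag{9}
$$
*where $c>0$ and $\mu'$ is the corresponding measure for $(n-r,D-r)$.*

*Proof.* We first show that $G\to gGg^{\mathsf T}$ multiplies $\mu$ by $|\det g|^D$ for $g\in\mathrm{GL}(n,\mathbb R)$. For $\mu_{\rm E}$ this is the Jacobian of $A_\mu\to gA_\mu$.

For $\mu_{\rm L}$, note that almost every $A$ has rank $D$. Then $\mathrm{Tr}(u^\mu A_\mu)^2$ is a proper function on the hyperboloid of future unit timelike vectors $u$, and it is strictly convex along geodesics. It has exactly one critical point, so the Faddeev–Popov identity holds without copies:
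$$
\int dA\,f(A)=\text{const}\int d\mu_{\rm L}(G)\int_{{\rm O}(d,1)}d\Lambda\,f(\Lambda A_G).
$$
Here $A_G$ is any configuration with Gram matrix $G$. Since $g$ commutes with $\Lambda$, the measure $\mu_{\rm L}$ transforms as $dA$ does.

Now take $g=\begin{pmatrix}g_1&0\\b&g'\end{pmatrix}$. It acts by
$$
G_1\to g_1G_1g_1^{\mathsf T},\qquad B\to(b+g'B)g_1^{-1},\qquad G'\to g'G'g'^{\mathsf T}.
$$
The right-hand side of (9) is multiplied by $|\det g_1|$ to the power $(n+D-2r-1)+(r+1)-(n-r)=D$, and by $|\det g'|$ to the power $r+(D-r)=D$.

By Sylvester's law, this group acts transitively on the set that carries both sides of (9). On this set $G'$ has signature $(d-r,1)$ for $\mu_{\rm L}$ and $(D-r,0)$ for $\mu_{\rm E}$. Relatively invariant measures with the same multiplier on a homogeneous space are proportional. ∎

## 4. Results

### 4.1 Equivalence and vanishing for $\gamma\le0$

**Theorem 1.** *Let $N\ge2$ and $d\ge1$, and let $P$ be a polynomial invariant under the connected Lorentz group. Assume either that $\Gamma$ is negative definite, or that $\Gamma=0$, $P$ is homogeneous and $Z_{\rm E}[P]$ converges absolutely. Then*
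$$
\lim_{\varepsilon\to+0}Z_\varepsilon[P]=C\,\chi_m\,Z_{\rm E}[P],\qquad C=\frac2{|S^d|}(-i)^d\,e^{\pi in(d-3)/8}. \tag{10}
$$
*If $\varepsilon>0$ is smaller than every eigenvalue of $-\Gamma$, then, with $\lambda_1>\dots>\lambda_m$ the nonzero eigenvalues of $T$,*
$$
Z_\varepsilon[P]=C\int dA\,P_{\rm E}\,e^{-S_{\rm E}}\sum_{k=1}^m(-1)^{k-1}\exp\Big[N\varepsilon\,e^{\pi i/4}\big(\lambda_k-\tfrac12\mathrm{tr}\,T\big)\Big]. \tag{11}
$$

*Proof.* For real $w$, the substitution $A_0\to e^{-3w/2}A_0$, $A_i\to e^{w/2}A_i$ preserves the slice. It shows that $Z_\varepsilon[P]$ equals
$$
\begin{aligned}
H_\varepsilon(w)={}&e^{w[n(d-3)/2-2d]}\int d\nu\,\det(T_{00}\delta_{ij}+e^{4w}T_{ij})\,P(e^{-3w/2}A_0,e^{w/2}A_i)\\
&\times\exp\Big[-ie^{-2w}U+ie^{2w}V-\tfrac N2e^{-3w}A_0^{\mathsf T}(\varepsilon-i\Gamma)A_0-\tfrac N2e^{w}A_i^{\mathsf T}(\varepsilon+i\Gamma)A_i\Big].
\end{aligned}
$$
The quartic terms have non-positive real part for $0\le\mathrm{Im}\,w\le\pi/2$.

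*Negative definite $\Gamma$.* The eigenvalues of $\varepsilon-i\Gamma$ have arguments in $(\pi/4,\pi/2)$, and those of $\varepsilon+i\Gamma$ are their conjugates. Both quadratic terms therefore provide Gaussian damping throughout $0\le\mathrm{Im}\,w\le\pi/4$. Thus $H_\varepsilon$ is continuous on this strip, holomorphic inside it, and constant on the real axis. By Schwarz reflection it is constant.

At $w=\pi i/4$, the prefactor is $(-i)^de^{\pi in(d-3)/8}$ and the determinant is $\det(T_{00}\delta_{ij}-T_{ij})$. The exponent is
$$
-S_{\rm E}+N\varepsilon e^{\pi i/4}\big(T_{00}-\tfrac12\mathrm{tr}\,T\big).
$$
Lemma 1 gives (11). Dominated convergence then gives (10), locally uniformly in $\Gamma$.

*The case $\Gamma=0$.* The same argument shows that $H_\varepsilon$ is constant for $0\le\mathrm{Im}\,w<\pi/6$. We claim that the integral $H_0(w)$ converges absolutely, with locally uniform bounds, for $0<\mathrm{Im}\,w<\pi/2$.

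In the coordinates (4), $V$ is independent of $\rho$ and $U=b\rho^2$, where $b(\omega,A_\perp)>0$ almost everywhere. At fixed $\omega$ and $A_\perp$, define the polynomial
$$
Q(\rho)=\rho^{-2(D-m)}\det(\rho^2\delta_{ij}-T_{ij})\,P_{\rm E}(\rho\omega,A_i).
$$
Since $P$ is homogeneous, the product of the determinant and $P$ in $H_0(w)$ equals $\rho^{2(D-m)}Q(z\rho)$, with $z=ie^{-2w}$, up to a factor depending only on $w$.

For $w$ in a compact set, the exponential is bounded by $e^{-c(U+V)}$ with some $c>0$. Dilation by $z$ is a bounded operator on the finite-dimensional space of polynomials of degree at most that of $Q$. Hence
$$
\int_0^\infty d\rho\,\rho^{|n-D|}\,|Q(z\rho)|\,e^{-cb\rho^2}\le C'\int_0^\infty d\rho\,\rho^{|n-D|}\,|Q(\rho)|\,e^{-cb\rho^2}.
$$
Rescaling $\rho$ shows that $C'$ is independent of $b$. We multiply by $e^{-cV}$ and integrate over $\omega$ and $A_\perp$. By the unsigned form of Lemma 1, the right-hand side becomes a multiple of $\int dA\,|P_{\rm E}|e^{-c(U+V)}$. This is finite by assumption and homogeneity, which proves the claim.

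By the theorems of Fubini and Morera, $H_0$ is holomorphic. It is invariant under real shifts of $w$, and hence constant. Dominated convergence at $w=\pi i/8$ gives
$$
\lim_{\varepsilon\to+0}Z_\varepsilon[P]=H_0(\pi i/8)=H_0(\pi i/4),
$$
and Lemma 1 gives (10). ∎

**Ten dimensions.** We have $m=8$ for $N=3$ and $m=10$ for $N\ge4$, so that $\chi_m=0$. The gauge-fixed partition function therefore vanishes for all $N\ge3$ and all $\gamma\le0$, both in the bosonic model and with the Pfaffian. This includes the undeformed supersymmetric model. For $\gamma<0$, it vanishes with every Lorentz-invariant polynomial insertion as well.

Equation (11) shows what becomes of the resulting ratio $0/0$. For even $m$ and $\gamma<0$, the function $Z_\varepsilon[P]$ is analytic near $\varepsilon=0$, and
$$
Z_\varepsilon[P]=CNe^{\pi i/4}\,\varepsilon\int dA\,P_{\rm E}\,W e^{-S_{\rm E}}+O(\varepsilon^2),\qquad W=\lambda_1-\lambda_2+\dots-\lambda_m .
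$$
The integral with $P=1$ is analytic in $\gamma$. It is nonzero at large negative $\gamma$, because $W>0$ almost everywhere. Hence it has only isolated zeros.

Away from these zeros, invariant observables in the bosonic model tend to their Euclidean values reweighted by $W$, a factor that comes entirely from the regulator. Moreover, $\langle\mathrm{tr}\,T\rangle=-\frac2N\partial_\varepsilon\log Z_\varepsilon[1]$, while $\langle\mathrm{tr}\,G\rangle$ stays finite. It follows that
$$
\langle\mathrm{Tr}(A_0)^2\rangle=-\frac1{N\varepsilon}+O(1),\qquad \langle\mathrm{Tr}(A_i)^2\rangle=-\frac1{N\varepsilon}+O(1).
$$

**The case $N=2$.** Here $m=3$ for $D\ge3$, so that $\chi_m=1$. The two models compared in Ref. [7] thus have the same $\langle\mathrm{Tr}A_\mu A^\mu\rangle$ at every $\gamma<0$ where it is defined. The difference reported there at moderate negative $\gamma$ cannot be a property of these integrals.

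Since this disagrees with a published simulation, we add an elementary check. In terms of the eigenvalues of $G$,
$$
S=2(g_1g_2+g_2g_3+g_3g_1)-\gamma(g_1+g_2+g_3).
$$
Both measures have the density $|g_1g_2g_3|^{(D-4)/2}\prod_{a<b}|g_a-g_b|$. All $g_a$ are positive for $\mu_{\rm E}$, while $g_1<0<g_2,g_3$ for $\mu_{\rm L}$.

The action is linear in $g_1$, with slope $2g_2+2g_3-\gamma$. For $\gamma\le0$ the slope is positive, so the $g_1$ contour can be turned through the upper half plane onto the positive axis. The factor $(g_2-g_1)(g_3-g_1)$ then has the signs $+,-,+$ in the three possible positions of $g_1$, and these add up to one. For $\gamma>0$ the slope changes sign and this step fails.

### 4.2 Selection rule for the dimension of space

We turn to $\Gamma=\gamma\mathbf 1$ with $\gamma>0$. Setting $A_\mu=\sqrt\gamma\,X_\mu$, and using $G$ now for the Gram matrix of $X$, we have
$$
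S=t\,s(G),\qquad t=N\gamma^2,\qquad s(G)=\tfrac14\mathrm{tr}(G\Delta_G)-\tfrac12\mathrm{tr}\,G .
$$
The classical equation is $\Delta_GX_\mu=X_\mu$. The contribution of a solution with Gram matrix $G_*$ is described by
$$
I_{\rm L,E}[\varphi]=\int d\mu_{\rm L,E}\,\varphi(G)\,e^{its(G)},
$$
where $\varphi$ is smooth and compactly supported near $G_*$. This localization respects the Lorentz symmetry and needs no convergence factor.

Consider a Hermitian solution with $X_0=0$ whose matrices $X_i$ span an $r$-dimensional space. We call it *transversally nondegenerate* if this space is the whole kernel of $\Delta_{G_*}-1$.

**Theorem 2.** *Let $n\ge D$. For such a solution there are a neighborhood $\mathcal U$ of $G_*$ and a constant $\kappa\ne0$ such that, for every $\varphi\in C^\infty_c(\mathcal U)$,*
$$
I_{\rm L}[\varphi]=\kappa\,\chi_{D-r}\,I_{\rm E}[\varphi]+O(t^{-\infty})\qquad(t\to\infty). \tag{12}
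$$
*In particular, for $D=10$ and $N\ge4$, a solution with even $r$ does not contribute at any order in $1/\gamma$.*

*Proof.* Choose an orthonormal basis $\tau_a$ whose first $r$ elements span the $X_i$. Use the coordinates (8), and write $y=(G_1,B)$. Since $s$ is quadratic in $G$,
$$
s(G)=s(G_y)+\mathrm{tr}(K_yG')+s_4(G').
$$
Here $G_y$ is (8) at $G'=0$, $s_4$ is a fixed quadratic form, and $K_y$ is the lower right block of $\frac12(\Delta_{G_y}-1)$. By assumption, the value $K_*$ of $K_y$ at the solution is invertible.

Choose $\delta>0$ such that all matrices within $3\delta$ of $K_*$ are invertible. Choose $\mathcal U$ such that $\|K_y-K_*\|<\delta$ and $\|\nabla s_4\|<\delta/2$ on it.

By Lemma 2 for $(n-r,D-r)$, there is a constant $\kappa'\ne0$ for which $\sigma=\mu'_{\rm L}-\kappa'\chi_{D-r}\,\mu'_{\rm E}$ satisfies $\hat\sigma=0$ on all matrices with the signature of $K_*$. By Lemma 3, it suffices to show that
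$$
\int d\sigma(G')\,\varphi\,e^{its_4(G')}\,e^{it\,\mathrm{tr}(K_yG')}=\int dk\,\hat u_t(k)\,\hat\sigma(tK_y+k) \tag{13}
$$
is $O(t^{-\infty})$ uniformly in $y$. Here $\hat u_t$ is defined by $\varphi\,e^{its_4}=\int dk\,\hat u_t(k)e^{i\,\mathrm{tr}\,kG'}$.

For $\|k\|<2\delta t$, the distribution $\hat\sigma(tK_y+k)$ vanishes. For $\|k\|\ge\delta t$, the phase $ts_4-\mathrm{tr}\,kG'$ has gradient at least $\|k\|/2$, and its higher derivatives are $O(\|k\|)$. Repeated integration by parts shows that $\hat u_t$ and all its derivatives decrease faster than any power of $\|k\|$ in this region, uniformly in $t$ and $y$. Since $\hat\sigma$ is tempered, (13) is $O(t^{-\infty})$. ∎

The vanishing persists with fermions. Indeed, only the O($d$,1)-invariant part of the Pfaffian survives the integration. That part is a polynomial in $G$ and can be absorbed in $\varphi$.

As examples, let $L_i=\frac12\sigma_i\oplus0_{N-2}$. The solution $(X_1,X_2)=(L_1,L_2)$ has $r=2$, and $\Delta_{G_*}$ has eigenvalues $0,\frac12,1,2$. The solution $X_i=L_i/\sqrt2$ for $i=1,2,3$ has $r=3$ and eigenvalues $0,\frac38,1$. In both cases the eigenvalue 1 occurs only on the span of the $X_i$.

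Thus, for $D=10$ and $N\ge4$, the two-dimensional solution drops out, as does the trivial one. The three-dimensional solution contributes in the bosonic model, as we show below. This is the reverse of what was found for $N=2$ [7], where $n<D$ and Theorem 2 does not apply. Since a single nonzero matrix cannot solve the classical equation, three is the smallest dimension allowed by the rule.

### 4.3 Real time and inequivalence for $\gamma>0$

**Theorem 3.** *Let $N\ge4$ and $d\ge6$.*

*(a) There is a Hermitian solution on the gauge slice with $X_0\ne0$, and a function $\varphi\ge0$ supported near it, such that for some $k\ge0$ and $c_0\ne0$,*
$$
I_{\rm L}[\varphi]=c_0\,t^{-k}e^{-3it/8}\big(1+O(1/t)\big),\qquad I_{\rm E}[\varphi]=0 . \tag{14}
$$

*(b) Let $c\in\mathbb C$ and $\alpha>0$. For all sufficiently large $\gamma$, the distribution $\mathcal Z_{\rm L}-c\,\mathcal Z_{\rm E}$ does not vanish identically on the ball $\|\Gamma-\gamma\mathbf 1\|<\gamma^{-1+\alpha}$.*

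*Proof.* Place two copies $L^{(1)}_i$ and $L^{(2)}_i$ of $\sigma_i/2$ in disjoint diagonal blocks. For $g\in{\rm SU}(N)$ and $\Lambda_1,\Lambda_2$ in the connected Lorentz group,
$$
X_\mu=\frac1{\sqrt2}\sum_{i=1}^3g\Big[(\Lambda_1)_\mu{}^iL_i^{(1)}+(\Lambda_2)_\mu{}^iL^{(2)}_i\Big]g^\dagger \tag{15}
$$
is a solution with $s=-3/8$.

*Zero modes.* We first take the member of (15) with $X_i=L^{(1)}_i/\sqrt2$ and $X_{i+3}=L^{(2)}_i/\sqrt2$. The calculation is the usual one for fuzzy spheres [15]. With $\mathcal D_\mu=[X_\mu,\,\cdot\,]$ and $\Delta=\mathcal D_\mu\mathcal D^\mu$, the Hessian acts as
$$
(\mathcal HY)_\mu=(\Delta-1)Y_\mu+2[\mathcal D_\mu,\mathcal D_\nu]Y^\nu-\mathcal D_\mu\mathcal D_\nu Y^\nu .
$$
After an infinitesimal SU($N$) transformation, a zero mode satisfies $\mathcal D_\nu Y^\nu=0$, and the last term drops out.

The adjoint representation decomposes into spins $(j_1,j_2)$ under the two copies of su(2), and $\Delta=\frac12[j_1(j_1+1)+j_2(j_2+1)]$. The possibilities are as follows.

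| $(j_1,j_2)$ or $(j_2,j_1)$ | $(0,0)$ | $(\frac12,0)$ | $(\frac12,\frac12)$ | $(1,0)$ |
|---|---|---|---|---|
| $\Delta-1$ | $-1$ | $-\frac58$ | $-\frac14$ | $0$ |

On $Y_1,Y_2,Y_3$, the commutator term is minus the coupling of the vector index to the spin $j_1$. Its eigenvalues are $0$ for $j_1=0$; $-\frac12$ and $1$ for $j_1=\frac12$; and $-1,1,2$ for $j_1=1$. The same holds on $Y_4,Y_5,Y_6$ with $j_2$. On the other components the commutator term vanishes.

The sum of the two terms is therefore zero only when both are zero. This leaves $Y_\mu\in\mathrm{span}\,L^{(1)}_i$ with $\mu\ne1,2,3$, and $Y_\mu\in\mathrm{span}\,L_i^{(2)}$ with $\mu\ne4,5,6$. These modes are Lorentz transformations of a single block. Hence all zero modes are tangent to the family (15).

*A solution with real time.* Let $\Phi$ be the map $(g,\Lambda_1,\Lambda_2)\mapsto X$. Since $\mathcal H\,d\Phi=0$, we have
$$
\mathrm{rank}\,\mathcal H+\mathrm{rank}\,d\Phi\le nD,
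$$
with equality at the point just considered. By analyticity, both ranks are maximal on an open dense set of parameters. Equality holds there, so (15) is locally a nondegenerate critical manifold.

The condition that the six vectors $(\Lambda_1)_\mu{}^i$ and $(\Lambda_2)_\mu{}^i$ span a space containing a timelike vector is open. It holds when $\Lambda_1=1$ and $\Lambda_2$ is a nontrivial boost along the first axis. We can thus choose a nondegenerate point that satisfies it. Its Gram matrix $G_*$ has a negative eigenvalue. Minimizing $\mathrm{Tr}(u^\mu X_\mu)^2$ over the unit timelike vectors of the span brings this solution to the slice, with $X_0\ne0$.

Near this point the slice is smooth and carries a smooth positive density. It is transverse to the boosts, because $\det\Omega>0$. The Lorentz-invariant function $s$ therefore has a nondegenerate critical manifold on the slice as well.

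The map from the slice to $G$ is proper, and its fibre over $G_*$ is a single O(1)$\times$O($d$) orbit. Take $\varphi\ge0$ with $\varphi(G_*)>0$ and sufficiently small support. On this support, the critical value and the signature of the Hessian are constant along the critical manifold. The stationary phase formula [16] gives (14), with $c_0$ equal to a phase times a positive integral. Finally, $I_{\rm E}[\varphi]=0$, because $\mu_{\rm E}$ is supported on positive semidefinite matrices. This proves (a).

*Inequivalence.* Write $\varphi(G)=\int dK\,\hat\varphi(K)e^{-\frac{iN}2\mathrm{tr}KG}$. By homogeneity of the measures,
$$
\gamma^{nD/2}\big(I_{\rm L}[\varphi]-c\,I_{\rm E}[\varphi]\big)=\int dK\,\hat\varphi(K)\,(\mathcal Z_{\rm L}-c\,\mathcal Z_{\rm E})\Big(\gamma\mathbf 1+\frac K\gamma\Big).
$$
Suppose that the distribution vanishes on the stated ball for a sequence $\gamma\to\infty$. Then only $\|K\|\ge\gamma^\alpha$ contributes. Since $\hat\varphi$ is a Schwartz function and the distribution is tempered, the right-hand side is $O(\gamma^{-\infty})$ along this sequence. This contradicts (14). ∎

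If we remove the second block, the same calculation shows that the zero modes of the three-dimensional solution of Sec. 4.2 are tangent to its SU($N$)$\times$O($D$) orbit. Stationary phase then gives a nonzero power of $t$ for $I_{\rm E}[\varphi]$, for $\varphi\ge0$ of small support with $\varphi(G_*)>0$. By (12), the same holds for $I_{\rm L}[\varphi]$ when $D=10$ and $N\ge4$.

We may also insert $\mathrm{Tr}(X_0)^2$ or $\mathrm{Tr}(X_i)^2$ in (14). Both are positive on the critical manifold, so the phases of their localized expectation values tend to zero as $\gamma\to\infty$. Time and space are real in this contribution, in contrast with the Euclidean phases $-3\pi/4$ and $\pi/4$ of Ref. [4].

## 5. Conclusions

We have shown that gauge-fixing the Lorentz symmetry does not by itself produce a genuinely Lorentzian model. For $\gamma\le0$, the contour rotation survives the gauge fixing and multiplies the Euclidean integral by a signed count of Gribov copies. The model is then either equivalent to the Euclidean one or has a vanishing partition function. In ten dimensions the second alternative holds for every $N\ge3$, also with fermions.

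The positive mass term proposed in Ref. [4] changes this conclusion. For $D=10$ and every $N\ge4$, the bosonic partition function vanishes on the entire cone of negative definite mass matrices. Near the positive axis at large $\gamma$, it is neither zero nor a multiple of the Euclidean one. Saddle points with real time contribute there, while transversally nondegenerate spatial saddle points contribute only in odd dimensions.

Our results for $\gamma>0$ concern large $\gamma$ at fixed $N$. We have not shown that the distribution $\mathcal Z_{\rm L}$ has a value at the single point $\Gamma=\gamma\mathbf 1$, and we have not determined which saddle points dominate. Both questions bear on whether the selection rule plays a role in the emergence of a (3+1)-dimensional expanding universe at large $N$.
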